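\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\FF}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\pp}{\mathfrak p}
\newcommand{\Qbr}{\breve{\QQ}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\Gal}{\operatorname{Gal}}

\begin{document}

\title[Nilpotent division fields]{Nilpotent Division Fields over Number Fields\\ and in All Dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
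Daniels and Rouse classified the $n$ for which an elliptic curve over $\QQ$ has a nilpotent $n$-division field. We extend this classification to arbitrary number fields, with no unproved hypothesis. Setting aside primes at which the division field is abelian, we find for every $n$ the exact minimum of the ramification that the base field must have. For odd prime powers this gives the least possible degree of the base field. We give a complete criterion for CM curves, and over each field with a real place we determine the $n$ that occur for infinitely many $j$-invariants. We also show that Fermat and Mersenne primes govern the problem for semistable abelian varieties over $\QQ$ of every dimension. We do not remove the conjecture that Daniels and Rouse assume for individual non-CM curves over $\QQ$.
\end{abstract}

\maketitle

\section{Introduction}

The odd primes adjacent to a power of $2$ entered mathematics through two unrelated problems. The Mersenne primes $2^k-1$ produce Euclid's perfect numbers. The Fermat primes $2^k+1$ control Gauss's division of the circle and Abel's division of the lemniscate. The two families meet when one asks how simple the Galois group of a division field $F(E[n])/F$ of an elliptic curve can be. For abelian groups and $F=\QQ$ the answer is a finite list.

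\begin{theorem}[{\cite[Theorem 1.1]{GL}}]\label{thm:GL}
If $E/\QQ$ is an elliptic curve whose $n$-division field is abelian, with $n\geq2$, then $n\in\{2,3,4,5,6,8\}$.
\end{theorem}

Daniels and Rouse \cite{DR} went on to nilpotent groups. Part of their answer depends on the following explicit form of Serre's uniformity question.

\begin{conjecture}\label{conj}
For every prime $p>11$, all rational points of $X_{ns}^+(p)$ are CM points.
\end{conjecture}

Call $n$ a \emph{Fermat--Mersenne product} if its odd part is a product, possibly empty, of distinct Fermat and Mersenne primes. With the amendments in Remark~\ref{rem:amend}, their main theorem gives the following.

\begin{theorem}[\cite{DR}]\label{thm:DR}
Let $n\geq2$.
\begin{enumerate}
\item Some elliptic curve over $\QQ$ has a nilpotent $n$-division field if and only if $n$ is a Fermat--Mersenne product or a prime of the form $3\cdot2^k\pm1$. For each CM curve over $\QQ$ there is an explicit criterion.
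\item The levels $5,7,15,21,2^k$ and $3\cdot2^k$ each occur for infinitely many rational $j$-invariants. Under Conjecture~\ref{conj}, no other level occurs for a non-CM curve over $\QQ$.
\end{enumerate}
\end{theorem}

The conjecture is needed only for Mersenne primes, and Balakrishnan, M\"uller and Vonk \cite{BMV} have since proved it for $p=31$. Alp\"oge and a collaborator have announced a positive answer to Serre's question. Their bound is $2^{2^{161}}$ over $\QQ$, and a far larger constant times $d^4$ in degree $d$; see \cite[\S1.4]{Tur}. Over a fixed number field without rationally defined CM, bounds for the prime levels of \emph{abelian} division fields are due to Allen and Genao \cite{AG}, under GRH, and to Kim \cite{Kim}. We use none of these results. Our aim is an exact answer, valid at every prime and over every number field, for the part of the problem that is not abelian.

\begin{definition}
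We say that $F(E[n])/F$ is \emph{properly nilpotent} if it is nilpotent, if $F(E[p])/F$ is non-abelian for every odd prime $p\mid n$, and if, for even $n$, the extension $F(E[2])/F$ is not cyclic of degree $3$.
\end{definition}

Thus only primes with an abelian division field are set aside. For an odd prime $p$, let $m_+$ and $m_-$ be the odd parts of $p+1$ and $p-1$, and put
\[
m(p)=\min(m_+,m_-),\qquad
m^*(p)=\min\left(\frac{m_+}{\gcd(m_+,3)},\frac{m_-}{\gcd(m_-,3)}\right).
\]
If $p^a$ exactly divides $n$ and $a\geq1$, put
\[
e_n(p)=\begin{cases}
p^{a-1}m^*(p)&\text{if }n=p^a,\\
p^{a-1}m(p)&\text{otherwise.}
\end{cases}
\]
For an imaginary quadratic field $K$, we write $K_c$ for its ring class field of conductor $c$.

\begin{theorem}\label{thm:main}
Let $F$ be a number field, let $E/F$ be an elliptic curve, and let $n\geq2$.
\begin{enumerate}
\item If $F(E[n])/F$ is properly nilpotent, then $e(\pp/p)\geq e_n(p)$ for every odd prime $p\mid n$ and every prime $\pp$ of $F$ above $p$.
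\item For every $n$ there is a pair $(F,E)$ as in \textup{(1)} for which all these inequalities are equalities. One can take $E$ to have CM and $F$ to have degree $\prod_p e_n(p)$. Over a larger field one can take $E$ without CM.
\item Suppose that $F$ has a real place. The curves over $F$ with nilpotent $n$-division field have infinitely many $j$-invariants if and only if
\begin{enumerate}
\item $n$ is one of $5,7,15,21,2^k,3\cdot2^k$, or
\item $n=9$ and $X_9(F)$ is infinite, or
\item $n=5\cdot2^k$ with $k\geq1$ and $X_{10}(F)$ is infinite.
\end{enumerate}
Here $X_9$ and $X_{10}$ are genus one curves, defined in Section~\ref{sec:modular}. Each has infinitely many points over some number field with a real place.
\item Suppose that $j(E)\neq0$ and that $E$ has CM by the order of conductor $f$ in a field $K\not\subseteq F$. Then $F(E[n])/F$ is nilpotent if and only if $[FK_{fn}:F]$ is a power of $2$.
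\item Suppose that $K=\QQ(\sqrt{-3})\not\subseteq F$. The $d\in F^\times$ for which $y^2=x^3+d$ has a nilpotent $n$-division field form one coset of $(F^\times)^3$ if $[FK_n:F]$ is a power of $2$. Otherwise there are none.
\end{enumerate}
\end{theorem}

When $F$ contains the CM field, all division fields are abelian, so (4) and (5) cover every remaining CM curve. The first consequence of (1) is that the list in Theorem~\ref{thm:DR}(1) is not special to $\QQ$.

\begin{corollary}\label{cor:levels}
Suppose that each odd prime dividing $n$ lies under a prime of $F$ with ramification index at most $2$. This holds, for instance, if $F$ is quadratic or if $n$ is prime to the discriminant of $F$. If $F(E[n])/F$ is properly nilpotent, then $n$ is a Fermat--Mersenne product or a prime of the form $3\cdot2^k\pm1$.
\end{corollary}

Daniels and Rouse observed that $19$ is the first prime that does not occur over $\QQ$. We can answer the corresponding question in every degree.

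\begin{corollary}\label{cor:degree}
For an odd prime $p$ and $a\geq1$, the least degree of a number field over which some elliptic curve has a properly nilpotent $p^a$-division field is exactly $p^{a-1}m^*(p)$. In particular, the first primes that do not occur in degree at most $2,4,6,8$ are $19,29,43,53$ respectively.
\end{corollary}

The dimension can also be made arbitrary. For an abelian variety $A/\QQ$ and an odd prime $p$, say that $A[p]$ is \emph{split} if it is a direct sum of two $\Gal(\overline\QQ/\QQ)$-submodules, with inertia at $p$ acting trivially on one and by the cyclotomic character on the other. The basic example is $(\ZZ/p\ZZ)^g\oplus\mu_p^g$, so this case belongs to the study of rational torsion. By duality both summands have dimension $\dim A$. In particular, an irreducible $A[p]$ is not split.

\begin{theorem}\label{thm:AV}
Let $A/\QQ$ be an abelian variety of any dimension with $\QQ(A[n])/\QQ$ nilpotent. Suppose that, for each odd prime $p\mid n$, the variety $A$ is semistable at $p$ and $A[p]$ is not split. Then $n$ is a Fermat--Mersenne product. Every Fermat--Mersenne product arises in this way in every positive dimension.
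\end{theorem}

The primes $3\cdot2^k\pm1$ show that semistability cannot be dropped.

\begin{remark}\label{rem:amend}
The non-CM list printed in \cite{DR} is $\{3,5,6,7,15,21\}\cup\{2^k\}$, which omits $12,24,48,\dots$. These levels do occur. A curve over $\QQ$ with $j=(t^3+16)^3/t^3\neq0$ and $t\in\QQ^\times$ has a rational point of order $2$, and its discriminant is a cube. Hence $\Gal(\QQ(E[3\cdot2^k])/\QQ)$ is a $2$-group for every $k$. The value $t=1$ gives the non-CM invariant $17^3$. Similarly, their list for $j=0$ should include all levels $2^k$ when $d$ is a cube.
\end{remark}

\begin{remark}
One would most like to prove Theorem~\ref{thm:DR}(2) without Conjecture~\ref{conj}, and we have not done so. What remains is the determination of $X_{ns}^+(p)(\QQ)$ for Mersenne primes $p\geq127$. The proof of Theorem~\ref{thm:main}(2) shows that these curves have non-CM points over fields in which any given finite set of places of $\QQ$ splits completely. The local arguments used here therefore cannot settle the question.
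\end{remark}

\subsection{Outline of the paper}
Section~\ref{sec:background} fixes notation and recalls standard facts. In Section~\ref{sec:primepower} we show that proper nilpotency makes the projective image a $2$-group, and we find what this forces at $p$. The use of inertia and Newton polygons comes from Serre \cite[\S1]{Serre}. It was developed for supersingular curves by Lozano-Robledo \cite{LR} and Smith \cite{Smith}, and the role of the factor $3$ over $\QQ$ is visible in Zywina's work \cite{Zyw}. The prime $3$ needs a separate argument. Section~\ref{sec:CM} treats complex multiplication, and Section~\ref{sec:composite} finishes the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:AV} is proved in Section~\ref{sec:AV}. There we exploit Raynaud's restriction on tame inertia weights \cite{Ray}, as Rasmussen and Tamagawa \cite{RT} did for a different constraint on division fields.

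\section{Background}\label{sec:background}

\subsection{Galois representations}
Write $\Gamma_F$ for the absolute Galois group of a field $F$ of characteristic zero. For $E/F$, let $G_n\subseteq\GL_2(\ZZ/n\ZZ)$ be the image of $\Gamma_F$ acting on $E[n]$, and let $PG_n$ be the image of $G_n$ modulo scalars. The determinant of this action is the cyclotomic character.

A finite group is nilpotent exactly when it is the product of its Sylow subgroups, and then elements of coprime orders commute. It follows that $G_n$ is nilpotent if and only if $G_q$ is nilpotent for each prime power $q\mid n$. Central extensions of nilpotent groups are nilpotent, so $G_n$ is nilpotent whenever $PG_n$ is a $2$-group. A nilpotent $G_2$ has order at most $3$. If its order is at most $2$, then every $G_{2^k}$ is a $2$-group.

\subsection{Elliptic curves over local fields}\label{sec:local}
Let $p$ be odd. Let $\Qbr_p$ be the completed maximal unramified extension of $\QQ_p$, with valuation normalized by $v(p)=1$. An extension $L/\Qbr_p$ of degree $e$ has value group $\frac1e\ZZ$.

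For $E/L$, let $\delta$ be the least degree of an extension over which $E$ is semistable. If $v(j)<0$, then $\delta\leq2$. Otherwise, for each $\ell\neq p$, the image of $\Gamma_L$ on the Tate module $T_\ell E$ is a subgroup of $\SL_2(\ZZ_\ell)$ of order $\delta$, and it embeds in the automorphism group of the reduced curve \cite[\S5.6]{Serre}. Thus $\delta\in\{1,2,3,4,6\}$ if $p\geq5$, and $\delta\leq2$ if $p=3$ and $v(j)\leq0$.

\subsection{Modular curves}\label{sec:modular}
Let $H\subseteq\GL_2(\ZZ/n\ZZ)$ contain $-I$ and have surjective determinant. Its modular curve is geometrically connected over $\QQ$. For $j(E)\neq0,1728$, the group $G_n$ is conjugate into $H$ exactly when $j(E)$ lifts to an $F$-point of that curve.

We write $X_n$ for the curve attached to the preimage $H$ of a Sylow $2$-subgroup of $\PGL_2(\ZZ/n\ZZ)$. The determinant is surjective because $H$ has odd index and contains the scalars. Note that $X_{2^k}=X_0(2)$ for all $k\geq1$.

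We will also use a theorem of Moret-Bailly.

\begin{theorem}[{\cite[Th\'eor\`eme 1.3]{MB}}]\label{thm:MB}
Let $Y$ be a smooth geometrically connected curve over a number field $k$, and let $S$ be a finite set of places of $k$. For $w\in S$, let $U_w\subseteq Y(k_w)$ be open and nonempty. Then there are a finite extension $F/k$, in which every $w\in S$ splits completely, and a point of $Y(F)$ that lies in $U_w$ under every $k$-embedding $F\to k_w$, for all $w\in S$.
\end{theorem}

\section{Nilpotent division fields of prime-power level}\label{sec:primepower}

Throughout this section $p$ is odd and $a\geq1$. We begin with the group theory, for which compare \cite[\S\S4--5]{DR}.

\begin{lemma}\label{lem:group}
If $G_{p^a}$ is nilpotent and $G_p$ is non-abelian, then $PG_{p^a}$ is a $2$-group.
\end{lemma}

\begin{proof}
Some Sylow $\ell$-subgroup of $G_p$ is non-abelian, and $\ell\neq p$ because $p^2\nmid|\GL_2(\FF_p)|$. By Maschke's theorem this subgroup is absolutely irreducible. The degree of such a representation is a power of $\ell$, so $\ell=2$. The subgroup spans $M_2(\FF_p)$ by Burnside's theorem. By Nakayama's lemma, the Sylow $2$-subgroup of $G_{p^a}$ spans $M_2(\ZZ/p^a\ZZ)$. Elements of odd order commute with it, so they are scalar.
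\end{proof}

For the rest of the section, $L/\Qbr_p$ has degree $e$, and $E/L$ is an elliptic curve for which $PG_{p^a}$ is a $2$-group. Let $M/L$ be the extension cut out by the projective representation. Then $\Gamma_M$ acts on $E[p^a]$ by scalars, so every subgroup of $E[p^a]$ is defined over $M$. Since $[M:L]$ is a power of $2$, we have
\begin{equation}\label{eq:val}
e\,v(z)\in\ZZ[1/2]\qquad\text{for all }z\in M^\times.
\end{equation}

\subsection{The semistable case}

\begin{proposition}\label{prop:semistable}
If $E$ has good ordinary or multiplicative reduction, then $p^{a-1}m_-\mid e$. If $E$ has good supersingular reduction, then $p^{a-1}m_+\mid e$ or $e>p^{a-1}(p+1)$.
\end{proposition}

\begin{proof}
In the first case $E[p^a]$ is an extension of $\ZZ/p^a\ZZ$ by $\mu_{p^a}$. A scalar acting trivially on the quotient is the identity, so $\zeta_{p^a}\in M$. Apply \eqref{eq:val} to $1-\zeta_{p^a}$, which has valuation $1/(p^{a-1}(p-1))$.

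In the second case, write $[p](T)=\sum c_iT^i$ for multiplication by $p$ in the formal group. Then $c_1=p$ and $c_{p^2}$ is a unit. Moreover, $c_i\in(p)$ for $i<p$, and $c_i\in(p,c_p)$ for $i<p^2$. Put
\[
h=\min\left(v(c_p),\frac p{p+1}\right)>0.
\]
The last segment of the Newton polygon passes through $(p,h)$ and $(p^2,0)$. So some point of order $p$ has a parameter of valuation $h/(p^2-p)$.

If $0<v(t)<h$, the Newton polygon of $[p](T)-t$ shows that its roots have valuation $v(t)/p^2$. Hence some point $P$ of order $p^a$ has a parameter of valuation $h/(p^{2a-1}(p-1))$. The same is true of all $p^{a-1}(p-1)$ generators of $\langle P\rangle$. The product of their parameters lies in $M$ and has valuation $h/p^a$. Therefore $eh/p^a\in\ZZ[1/2]$.

If $h=p/(p+1)$, this says that $p^{a-1}m_+\mid e$. Otherwise $eh=e\,v(c_p)$ is a positive integer divisible by $p^a$, so $e\geq p^a/h>p^{a-1}(p+1)$.
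\end{proof}

\subsection{The case when $p=3$}

Passing to a field of good reduction could now lose a factor of $3$, so we work with explicit isogenies instead.

The invariant $u=a_1^3/a_3$ of the curve $y^2+a_1xy+a_3y=x^3$, with its subgroup $\langle(0,0)\rangle$, is a coordinate on $X_0(3)$. It satisfies $j=u(u-24)^3/(u-27)$. The quotient of $y^2+sxy+y=x^3$ by $\langle(0,0)\rangle$ is
\[
y^2+(s+6)xy+(s^2+3s+9)y=x^3.
\]
Dividing again by $\langle(0,0)\rangle$ gives a cyclic $9$-isogeny, and this makes $s$ a coordinate on $X_0(9)$ over $\QQ$. Thus, if $C$ is cyclic of order $9$ and $s=s(E,C)$, then
\[
u(E,3C)=s^3,\qquad u(E/3C,C/3C)=\phi(s):=\frac{(s+6)^3}{s^2+3s+9}.
\]
This is a form of the recursive description of the tower $X_0(3^a)$ in \cite{Elkies}. Since $\phi(s)=s(1+6/s)^3/(1+3/s+9/s^2)$, we have
\begin{equation}\label{eq:phi}
v(\phi(s)-s)\geq1\qquad\text{whenever }v(s)<1.
\end{equation}

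\begin{proposition}\label{prop:three}
If $p=3$, then $e\geq3^{a-1}$, whatever the reduction of $E$.
\end{proposition}

\begin{proof}
We may assume $a\geq2$. If $v(j)\leq0$, then $E$ becomes ordinary or multiplicative over an extension of degree at most $2$, and Proposition~\ref{prop:semistable} applies. Suppose that $v(j)>0$, and put $w=v(j+24^3)\in(0,\infty]$.

The $u$-invariants of the four subgroups of order $3$ are the roots of
\begin{equation}\label{eq:quartic}
u^4-72u^3+1728u^2-(j+24^3)u+27j.
\end{equation}
Extend each subgroup to a cyclic subgroup of order $3^a$, and factor the corresponding isogeny into $3$-isogenies. For $1\leq i\leq4$ this gives elements $u_{i,k}$ and $s_{i,k}$ of $M$ such that the $u_{i,1}$ are the roots of \eqref{eq:quartic}, and
\[
u_{i,k}=s_{i,k}^3,\qquad u_{i,k+1}=\phi(s_{i,k})\qquad(1\leq k<a).
\]
If $0<v(u_{i,1})<3$, then \eqref{eq:phi} gives $v(u_{i,k})=v(u_{i,1})/3^{k-1}$ for all $k$.

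Suppose that $w\leq3$. Then $v(27j)\geq3+w$, and the Newton polygon shows that \eqref{eq:quartic} has a root $u_{i,1}$ of valuation $w/3$. Hence $v(u_{i,a})=w/3^a$. By \eqref{eq:val}, the positive integer $ew$ is divisible by $3^a$. Since $ew\leq3e$, we are done.

Suppose that $w>3$. Then $v(j)=3$. All four roots have valuation greater than $1$, and these valuations sum to $6$, so each is less than $3$. Put $\sigma_k=\sum_iu_{i,k}$. We claim that $v(\sigma_k)=2/3^{k-1}$ for $1\leq k\leq a$. This holds for $\sigma_1=72$. Assume it for some $k<a$. The difference
\[
\Big(\sum_is_{i,k}\Big)^3-\sigma_k
\]
is $3$ times an integral cubic form in the $s_{i,k}$. Its valuation is therefore at least $1+\min_iv(u_{i,k})$, which exceeds $v(\sigma_k)$. So $\sum_is_{i,k}$ has valuation $2/3^k<1$, and by \eqref{eq:phi} so does $\sigma_{k+1}$. This proves the claim. Applying \eqref{eq:val} to $\sigma_a$ gives $3^{a-1}\mid e$.
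\end{proof}

\section{The case of complex multiplication}\label{sec:CM}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(4)} and \textup{(5)}]
Let $E$ have CM by the order $\OO$ of conductor $f$ in $K\not\subseteq F$. The module $E[n]$ is free of rank one over $\OO/n\OO$. The group $\Gamma_{FK}$ acts linearly on it, and the other elements of $\Gamma_F$ act conjugate-linearly. So the projective representation restricts to a character
\[
\psi\colon\Gamma_{FK}\to(\OO/n\OO)^\times/(\ZZ/n\ZZ)^\times.
\]
Since $x\bar x$ is a scalar for every $x\in\OO$, we have
\begin{equation}\label{eq:invert}
\psi(\sigma\tau\sigma^{-1})=\psi(\tau)^{-1}\qquad(\sigma\in\Gamma_F\setminus\Gamma_{FK}).
\end{equation}
After replacing $\sigma$ by an odd power, its image in $G_n$ has $2$-power order. If $G_n$ is nilpotent, then $\sigma$ both centralizes and inverts the odd part of the image of $\psi$, so that part is trivial. Conversely, if $\psi$ has $2$-power order, then $PG_n$ is a $2$-group. Hence $G_n$ is nilpotent if and only if $\psi$ has $2$-power order.

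Modulo the image of $\OO^\times$, the character $\psi$ cuts out $FK_{fn}$. This is classical (compare \cite{Parish}). Indeed, at almost every prime $\mathfrak q$ of $FK$, Frobenius acts as a generator $\pi\in\OO$ of the norm of $\mathfrak q$ to $K$. By class field theory, $\mathfrak q$ splits completely in $FK_{fn}$ exactly when $\pi\in\OO^\times(\ZZ+n\OO)$. If $j(E)\neq0$, then $\OO^\times$ is a $2$-group, and (4) follows.

If $j(E)=0$, the image of $\OO^\times$ is $\mu_3$, of order $3$. The condition in (5) is necessary by the above. When it holds, the odd part of $\psi$ takes values in $\mu_3$. By \eqref{eq:invert} it is an element of
\[
H^1(FK,\mu_3)^{\Gal(FK/F)}=H^1(F,\mu_3)=F^\times/(F^\times)^3.
\]
Replacing $d$ by $dd'$ multiplies $\psi$ by the cubic Kummer character of $d'$, for a suitable identification of $\mu_3$. So exactly one class of $d'$ makes the odd part trivial.
\end{proof}

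\begin{lemma}\label{lem:nonabelian}
Let $F$ have odd degree, let $E/F$ have CM by an order $\OO$ in $K$, and let $p$ be an odd prime unramified in $K$. Then $G_p$ is non-abelian.
\end{lemma}

\begin{proof}
Otherwise each $x\in(\OO/p\OO)^\times$ in the image of $\Gamma_{FK}$ satisfies $\bar x=x$, and so is a scalar. Taking determinants shows that $FK$ contains the quadratic subfield of $\QQ(\zeta_p)$. But $4\nmid[FK:\QQ]$, so the only quadratic subfield of $FK$ is $K$.
\end{proof}

\section{Nilpotent division fields of arbitrary level}\label{sec:composite}

Let $\epsilon=\pm1$ satisfy $p\equiv\epsilon\pmod4$. Then $m(p)$ is the odd part of $p-\epsilon$, so $m(p)\leq(p+1)/4$. If $p\geq5$, one of $p\pm1$ is divisible by $6$, so $m^*(p)\leq(p+1)/6$. Also $m(3)=m^*(3)=1$.

\subsection{The lower bound}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(1)}]
Let $p^a$ exactly divide $n$. Let $L$ be the completed maximal unramified extension of $F_\pp$, which has degree $e=e(\pp/p)$ over $\Qbr_p$. By Lemma~\ref{lem:group}, the results of Section~\ref{sec:primepower} apply over $L$ and its finite extensions. Proposition~\ref{prop:three} settles the case $p=3$.

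Let $p\geq5$, and apply Proposition~\ref{prop:semistable} over an extension of degree $\delta$ on which $E$ is semistable. We find that
\begin{equation}\label{eq:cases}
p^{a-1}m_-\mid e\delta,\quad\text{or}\quad p^{a-1}m_+\mid e\delta,\quad\text{or}\quad e\delta>p^{a-1}(p+1).
\end{equation}
Since $\delta\in\{1,2,3,4,6\}$, each alternative gives $e\geq p^{a-1}m^*(p)$.

Now suppose that $n$ has another prime factor $\ell$. Then $PG_\ell$ is a $2$-group. This follows from Lemma~\ref{lem:group} if $\ell$ is odd, and from the definition if $\ell=2$. If $3\mid\delta$, then some element of $\Gamma_L$ acts on $T_\ell E$ with order $3$. The kernel of $\SL_2(\ZZ_\ell)\to\SL_2(\FF_\ell)$ has no element of order $3$, and the scalars in $\SL_2(\FF_\ell)$ are $\pm I$. So $3$ would divide $|PG_\ell|$, a contradiction. Hence $\delta\mid4$, and \eqref{eq:cases} gives $e\geq p^{a-1}m(p)$.
\end{proof}

\subsection{Curves attaining the bound}

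\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(2)}]
Take $K=\QQ(\sqrt{-3})$ if $n$ is a power of an odd prime $p$ with $m^*(p)<m(p)$. In that case $p\geq5$. Otherwise take $K=\QQ(i)$.

For each odd prime power $q=p^a$ exactly dividing $n$, let $F_q$ be the fixed field of a Sylow $2$-subgroup of $\Gal(K_q/\QQ)$. The formula
\[
[K_q:K]=\frac{p^{a-1}\left(p-\left(\frac{\operatorname{disc}K}{p}\right)\right)}{[\OO_K^\times:\{\pm1\}]}
\]
shows that $[F_q:\QQ]=e_n(p)$. If $K=\QQ(i)$, let $E_0$ be $y^2=x^3-x$. Otherwise let $E_0/F_q$ be a curve $y^2=x^3+d$ supplied by part (5). By Section~\ref{sec:CM}, the extension $F_q(E_0[q])/F_q$ is properly nilpotent. When $K=\QQ(i)$, so is $F_q(E_0[2q])/F_q$.

Part (1) now shows that $p$ is totally ramified in $F_q$. It is unramified in the other fields $F_{q'}$. Therefore the compositum $F_0$ of the $F_q$ has odd degree $\prod_pe_n(p)$, and each of its primes above $p$ has ramification index $e_n(p)$. By Lemma~\ref{lem:nonabelian}, $F_0(E_0[n])/F_0$ is properly nilpotent. This is the CM example.

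For a non-CM example, put $N=2n$. Let $Y/F_0$ be the fine moduli space of elliptic curves $E$ with an isomorphism $E[N]\cong E_0[N]$ respecting the Weil pairings. It is a smooth geometrically connected curve, and $E_0$ gives it a rational point. Let $S$ consist of the primes of $F_0$ dividing $n$, together with one unramified prime for each Frobenius class in $\Gal(F_0(E_0[N])/F_0)$.

Let $w_0\in S$ be the prime chosen for the trivial class. A Tate curve whose parameter is an $N$th power gives a point of $Y(F_{0,w_0})$. So the open set $U_{w_0}$ on which $j$ is not integral is nonempty. At the other $w\in S$, take $U_w=Y(F_{0,w})$.

Theorem~\ref{thm:MB} gives a field $F$, completely split over $S$, and a curve $E/F$ with $E[N]\cong E_0[N]$. Its $j$-invariant is not integral, so $E$ does not have CM. The ramification indices above $n$ are the same for $F$ as for $F_0$. The image of $\Gamma_F$ in $\Gal(F_0(E_0[N])/F_0)$ meets every conjugacy class, so it is the whole group. Hence $F(E[n])/F$ is properly nilpotent.
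\end{proof}

\begin{proof}[Proof of Corollaries~\ref{cor:levels} and \ref{cor:degree}]
The number $e_n(p)$ is odd, so $e_n(p)\leq2$ forces $e_n(p)=1$. This means that $p^2\nmid n$, and that either one of $p\pm1$ is a power of $2$, or $n=p$ and one of $p\pm1$ is $3\cdot2^k$. This proves the first corollary. The second follows from parts (1) and (2), since $[F:\QQ]\geq e(\pp/p)$. For its last sentence, the odd primes $p\leq53$ with $m^*(p)>1$ are $19,29,37,41,43,53$, and the values of $m^*(p)$ are $3,5,3,5,7,9$.
\end{proof}

\subsection{Infinite families}

Consider a modular curve of genus $g$ and degree $\mu$ over the $j$-line. Let $\mu r_2$ and $\mu r_3$ be its numbers of elliptic points of orders $2$ and $3$, and let $\mu r_\infty$ be its number of cusps. Then
\[
\kappa:=\frac{12(g-1)}\mu=1-3r_2-4r_3-6r_\infty.
\]
Each of $r_2,r_3,r_\infty$ is multiplicative in fiber products of coprime levels.

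Let $q=p^a$ be odd, and let $2^k$ exactly divide $p-\epsilon$. Groups of odd order act freely on the cosets of a Sylow $2$-subgroup, so $X_q$ has $r_3=0$ and $r_\infty=1/q$. The matrices of trace $0$ and determinant $1$ give a single conjugacy class in $\PGL_2(\ZZ/q\ZZ)$, of size $p^{2a-1}(p+\epsilon)/2$. The number $r_2$ is the proportion of this class that lies in a given Sylow $2$-subgroup. That subgroup meets $\SL_2(\ZZ/q\ZZ)/\{\pm I\}$ in a dihedral group of order $2^k$, which has $2^{k-1}+1$ involutions. Thus
\[
r_2=\frac{2^k+2}{p^{2a-1}(p+\epsilon)}\leq\frac{p+3}{p^{2a-1}(p-1)}.
\]
Let $Z$ be the curve $j=t^2+1728$, attached to the subgroup of order $3$ in $\GL_2(\FF_2)$. We obtain the following values.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{|c|c|c|c|c|c|c|c|}\hline
&X_2&Z&X_3&X_5&X_7&X_9&X_q\ (q\geq11\text{ odd})\\\hline
r_2&1/3&0&1&1/5&5/21&1/9&\leq7/55\\
r_3&0&1&0&0&0&0&0\\
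r_\infty&2/3&1/2&1/3&1/5&1/7&1/9&\leq1/11\\\hline
\end{array}
\]
They give $\kappa=0$, and hence genus one, for $X_9$, $X_{10}$, $X_{15}$ and $X_{21}$. They give $\kappa>0$, and hence genus at least two, for
\begin{equation}\label{eq:large}
X_q\ (q\geq11\text{ odd}),\quad X_{14},\quad X_{35},\quad Z\times_{X(1)}X_5,\quad Z\times_{X(1)}X_7.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}\textup{(3)}]
The levels in (a) occur infinitely often over $\QQ$, by \cite{DR} and Remark~\ref{rem:amend}, and so also over $F$. Conditions (b) and (c) are sufficient by Section~\ref{sec:modular}. The curves $X_9$ and $X_{10}$ have odd degree over the $j$-line, so they have real algebraic points of unbounded height. Take one such point as origin. Another then has infinite order, which gives infinitely many points over a real number field.

Conversely, let $G_n$ be nilpotent and let $q=p^a$ exactly divide $n$. We claim that one of the following holds:
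\begin{enumerate}
\item[(S)] $PG_q$ is a $2$-group;
\item[(C)] $p=2$ and $G_2$ has order $3$;
\item[(D)] $p$ is odd and $G_q$ is diagonal in a suitable basis.
\end{enumerate}
By Lemma~\ref{lem:group}, we need only consider odd $p$ with $G_p$ abelian. The Sylow $2$-subgroup of $G_q$ then injects into $G_p$, so it is abelian, and hence central. It contains complex conjugation, which is $\operatorname{diag}(1,-1)$ in a suitable basis. This gives (D).

The three types correspond to the curves $X_q$, $Z$ and $X_s(q)\cong X_0(q^2)$. If infinitely many $j$-invariants occur, then infinitely many share the same types. By Faltings's theorem, the corresponding fiber product has genus at most one. Each of the three curves has a cusp of width divisible by $p$, so adjoining a new prime to the level gives a ramified cover. Consequently, once some of the factors have a fiber product of genus one, there can be no further factor.

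The curve $X_0(q^2)$ has genus at least two for odd $q\geq9$. It has genus one for $q=7$, which forces $n=7$. For $q=3$ and $q=5$, type (D) is a special case of (S). So we may assume that every odd $q$ has type (S). By \eqref{eq:large} and the previous paragraph, either $n\in\{9,15,21\}$, or the odd part of $n$ is $1,3,5$ or $7$. If $n=9$, then $X_9(F)$ is infinite. If $n$ is even, then \eqref{eq:large} excludes the odd part $7$. It allows the odd part $5$ only with type (S) at $2$, and then $X_{10}(F)$ is infinite.
\end{proof}

\section{Abelian varieties}\label{sec:AV}

Let $A/\QQ$ be semistable at the odd prime $p$, and suppose that $G=\Gal(\QQ(A[p^a])/\QQ)$ is nilpotent. Write $G=P\times H$, where $P$ is the Sylow $p$-subgroup. An inertia group at $p$ is then a product $I=I_P\times I_H$, where $I_P$ is the wild inertia group and $I_H$ is cyclic.

Choose an unramified extension $L/\QQ_p$ of degree $f$, with ring of integers $R$. Take it large enough that $\Gamma_L$ has image $I$ in $G$ and that $R$ contains the $|H|$th roots of unity. Then
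\[
V=A[p^a]\otimes_{\ZZ_p}R=\bigoplus_\theta V^\theta,
\]
where $\theta$ runs over the characters $I_H\to R^\times$ that occur in $V$. Each eigenspace $V^\theta$ is stable under $\Gamma_L$.

Let $\lambda$ be the Lubin--Tate character of $L$. It maps the inertia subgroup of $\Gamma_L$ onto $R^\times$, and wild inertia onto $1+pR$. Let $\lambda_i$ be its composite with the $i$th power of the Frobenius automorphism of $R$.

\begin{lemma}\label{lem:FL}
For each $\theta$ there are $b_0,\dots,b_{f-1}\in\{0,1\}$ such that inertia acts on $V^\theta$ through the scalar character $\prod_i\lambda_i^{b_i}$.
\end{lemma}

\begin{proof}
Call a $\Gamma_L$-module flat if it is the generic fiber of a finite flat commutative group scheme over $R$. Flatness passes to submodules, finite sums and Cartier duals. By semistability, $A[p^a]$ has a flat submodule with unramified quotient \cite[Exp.~IX]{SGA}. So $V^\theta$ is flat for $\theta\neq1$. For $\theta=1$, the same argument applied to the dual abelian variety shows that the Cartier dual of $V^\theta$ is flat. Thus every $V^\theta$ is flat.

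Since $p$ is odd and $L$ is unramified, there is an exact equivalence between flat modules of $p$-power order and finite length Fontaine--Laffaille modules with weights in $\{0,1\}$ \cite[\S9]{FL}. See \cite[\S2.4.1]{CHT} for the version with coefficients. Let $D$ correspond to $V^\theta$. The action of the coefficient ring splits $D$ into components $D_0,\dots,D_{f-1}$, one for each automorphism of $R$.

All composition factors of the $R[\Gamma_L]$-module $V^\theta$ are isomorphic to the reduction of $\theta$. So all composition factors of $D$ are isomorphic to a single object of rank one. Let $b_i$ be the weight of its $i$th component. Morphisms are strict for the filtration, so $D_i$ has only the weight $b_i$. Therefore $D$ is the tensor product of an object of weight $0$ with a rank one object of weights $(b_i)$. The first factor corresponds to an unramified module. The second corresponds to a character that restricts to $\prod_i\lambda_i^{b_i}$ on inertia.
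\end{proof}

Attach to $\theta$ the number
\[
x(\theta)=\frac{\sum_ib_ip^i}{p^f-1}\in\left[0,\frac1{p-1}\right].
\]
Modulo $p$ we have $\theta=\lambda^{\sum b_ip^i}$. So the order of $\theta$ is the order of $x(\theta)$ in $\QQ/\ZZ$, and the order of $\theta/\theta'$ is that of $y=x(\theta)-x(\theta')$. Multiplication by $p$ permutes the digits $b_i$ cyclically. Hence
\begin{equation}\label{eq:arc}
\pm p^iy\in J:=\left[-\frac1{p-1},\frac1{p-1}\right]\pmod\ZZ\qquad\text{for all }i\geq0.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:AV}]
Assume that $A[p]$ is not split. We must show that $a=1$ and that $p$ is a Fermat or Mersenne prime. Since $p\nmid|H|$, we can write
\[
V=\bigoplus_WW\otimes_RN_W.
\]
Here the $W$ are lattices in absolutely irreducible representations of $H$, and each $N_W$ is a nonzero free $R/p^aR$-module with an action of $P$.

Suppose that $I_H$ acts by scalars on every $W$. Then $I_H$ is central in $G$. Frobenius conjugates $I_H$ by the $p$th power map, so $\theta^{p-1}=1$ for all $\theta$. Thus $x(\theta)$ is $0$ or $1/(p-1)$, and the $b_i$ are all $0$ or all $1$. On inertia, $\prod_i\lambda_i$ is the cyclotomic character. The eigenspaces of the central subgroup $I_H$ therefore split $A[p]$, contrary to our assumption.

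So two distinct characters $\theta,\theta'$ of $I_H$ occur in some $W$. This $W$ is a tensor product of representations of the Sylow subgroups of $H$. Varying the character in just one factor, we may arrange that $\theta/\theta'$ has prime power order $\ell^k>1$. Let $(b_i)$ and $(b_i')$ be the corresponding digits.

Wild inertia acts on $W\otimes N_W$ through $N_W$. By Lemma~\ref{lem:FL}, the characters $\prod_i\lambda_i^{b_i}$ and $\prod_i\lambda_i^{b_i'}$ therefore agree on wild inertia modulo $p^a$. If $a\geq2$, evaluating at $\lambda=1+pt$ gives
\[
\sum_{i<f}(b_i-b_i')t^{p^i}=0\qquad\text{for all }t\in\FF_{p^f}.
\]
This polynomial has degree less than $p^f$, so $b_i=b_i'$ for all $i$, a contradiction. Hence $a=1$.

As $3$ and $5$ are Fermat primes, we may assume that $p\geq7$. Then $J$ has length at most $1/3$. The element $y=x(\theta)-x(\theta')$ has order $\ell^k$. Since $G$ is nilpotent, conjugation by Frobenius on the nontrivial $\ell$-part of $I_H$ has $\ell$-power order. This forces $p\equiv1\pmod\ell$.

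Suppose that $p\not\equiv\pm1\pmod{\ell^k}$. Then $k\geq2$, and the subgroup of $(\ZZ/\ell^k\ZZ)^\times$ generated by $p$ and $-1$ contains every class that is $1$ modulo $\ell^{k-1}$. By \eqref{eq:arc}, the arc $J$ then contains all of $y+\frac1\ell\ZZ$ modulo $\ZZ$, and it is too short to do so.

Thus $(p-\eta)y\in\ZZ$ for some sign $\eta$. The only nonzero multiples of $1/(p-\eta)$ in $J$ are $\pm1/(p-\eta)$. So $p-\eta=\ell^k$. This number is even, so $\ell=2$, and $p$ is a Fermat or Mersenne prime.

For the last assertion, let $n$ be a Fermat--Mersenne product and let $E_0$ be $y^2=x^3-x$. By Section~\ref{sec:CM}, the extension $\QQ(E_0[n])/\QQ$ is properly nilpotent. For odd $p\mid n$, the curve $E_0$ has good reduction at $p$, and $E_0[p]$ is irreducible by the proof of Lemma~\ref{lem:group}. Inertia does not act on $E_0[p]$ by scalars, since its determinant takes non-square values. So $E_0^g[p]$ is not split, and $A=E_0^g$ is an example of dimension $g$.
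\end{proof}

\end{document}
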